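# Time reversal of neutral random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham and Delmas proved that the Brownian tree is invariant under a reversal that exchanges leaves and branch points. We determine the effect of this reversal on every *neutral* random tree, meaning one whose subtrees above each level are exchangeable. No branching, Markov or homogeneity property is assumed. We classify the extremal neutral laws by a population size and a coalescence clock, and we prove that reversal reflects these two parameters. This gives a necessary and sufficient condition for invariance.

## 1. Introduction and results

### 1.1 Previous results

Abraham and Delmas [AD] defined a reversal $\mathcal R$ of binary real trees. They proved that it preserves the law of the critical or subcritical Brownian tree, and that of the associated stationary forest. Their proof uses the Williams decomposition, and hence the branching property and homogeneity in time. To my knowledge, theirs is the only invariance theorem for $\mathcal R$.

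Related reversal results are the following.

* Bi and Delmas [BD] reversed the ancestor counts of the stationary quadratic branching process.
* Dávila Felipe and Lambert [DL1, DL2] reversed the contour and population size processes of splitting trees and related models.
* Dahmer, Knobloch and Wakolbinger [DKW, Proposition 1] studied the constant-rate lookdown graph. They showed that the death times of the lines born at levels $j=2,3,\dots$ form independent Poisson processes of rates $j-1$. The case $j=2$ is in [PW].

We use the lookdown construction of Donnelly and Kurtz [DK]. Finite neutral models are treated in [DK, FL]. Continuum trees with a prescribed profile or merging rate are constructed in [A, BK, LWZ]. What is new here is a classification of all neutral laws in the setting of [AD] (Theorem 1) and the reversal theorem for all of them (Theorem 2).

### 1.2 Trees, reversal and neutrality

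Let $\mathbb T$ be the set of isometry classes of compact binary rooted real trees in which:

* the root has out-degree one;
* the branch points have distinct heights;
* the local maxima of the height function have distinct heights.

These are the height-regular binary trees of [AD] whose root has out-degree one. We use the Gromov–Hausdorff Borel structure. We write $H$ for the total height, and we think of height as time.

Every point $x$ has a unique highest descendant $x^*$. For a local maximum $y$, the set $\{x:x^*=y\}$ is a segment. We call it a **bar** and identify it with its open interval of heights $I=(a,b)$. The bar is *born* at $a=a(I)$ and *dies* at $b=b(I)$. This is the backbone decomposition of [AD], or the elder rule of persistence theory [C]. It has the following properties.

> **(B)** There is a root bar $(0,H)$. Birth times are distinct, and so are death times. For each $\varepsilon>0$, only finitely many bars are longer than $\varepsilon$. Each non-root bar $I$ is attached at height $a(I)$ to a parent bar $p(I)\supsetneq I$.

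Conversely, data satisfying (B) define a tree in $\mathbb T$ by gluing and completion. Indeed, the bars longer than $\varepsilon$ form a finite $\varepsilon$-dense subtree. A point added by completion ends an infinite nested chain of bars, so it is a leaf but not a local maximum. If bars are listed by length and then by birth time, gluing is a Borel bijection, and hence a Borel isomorphism.

The **reversal** $\mathcal R$ of [AD] replaces each bar $(a,b)$ by $(H-b,H-a)$ and keeps the parent relation.

A bar is *alive* at $t$ if $a<t<b$. The **profile** $N(t)\in\{0,1,\dots,\infty\}$ is the number of bars alive at $t$. It is lower semicontinuous. For $t>0$ it is also the number of non-leaf points at height $t$.

The **level** of a bar at time $t$ is its rank among the bars alive at $t$, in decreasing order of death time. Levels are finite by (B). Let $x_k(t)$ be the point at height $t$ on the bar of level $k$. It is the root of the $k$-th tallest subtree above $t$.

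Let $t>0$ and let $\pi$ be a permutation of $\{1,\dots,n\}$. If $N(t)\ge n$, the **swap** $S_{t,\pi}$ cuts off the subtrees above $x_1(t),\dots,x_n(t)$ and regrafts the $k$-th one at $x_{\pi(k)}(t)$. Otherwise it does nothing. A swap preserves $N$ and the heights of branch points and local maxima. It is a bijection of $\mathbb T$.

**Definition.** A random tree in $\mathbb T$ is **neutral** if its law is invariant under every swap.

### 1.3 Demographies

Write
$$\mathcal P=\{(i,j):1\le i<j\},\qquad \mathcal P_n=\{(i,j)\in\mathcal P:j\le n\},\qquad c_n=\binom n2 .$$

For a non-root bar $I$, let $j(I)$ be the number of bars containing $I$, itself included. This is its level just after birth, and we call it the *level of the birth*. Let $i(I)<j(I)$ be the level of its parent at time $a(I)$. We call $(i(I),j(I))$ the *mark* of the birth. The **birth process** of the tree is
$$\xi=\sum_{I\text{ non-root}}\delta_{(a(I),\,i(I),\,j(I))}.$$

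Now let $N:\mathbb R\to\{0,1,\dots,\infty\}$ be any lower semicontinuous function with $\{N\ge1\}=(0,H)$, where $0<H<\infty$. Put
$$U=\{N\ge2\},\qquad A=\{t:\ 1\le N(t)<\infty,\ N\equiv N(t)+1\text{ on some }(t,t+\delta)\}.$$
The set $U$ is open and $A$ is countable. For a measure $\Lambda$ on $U$, put
$$\Lambda^+=\Lambda+\sum_{t\in A\cap U}\frac{\delta_t}{c_{N(t)+1}}.$$

**Definition.** The pair $d=(N,\Lambda)$ is a **demography** if the following hold.

* **(D1)** If $2\le N(t)<\infty$, then on each side of $t$ the function $N$ is constant near $t$, with value $N(t)$ or $N(t)+1$.
* **(D2)** $\Lambda$ is atomless, is carried by $\{N=\infty\}$, and charges every open interval on which $N\equiv\infty$.
* **(D3)** $\Lambda^+$ is finite on compact subsets of $U$.
* **(D4)** Let $e$ be an endpoint of a component $V$ of $U$. Either $\Lambda^+$ has infinite mass in $V$ near $e$ (*first kind*), or $N(e)=1$ and $N\equiv2$ in $V$ near $e$ (*second kind*).

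Finite and infinite populations may alternate. For example, $N$ may climb from $1$ to $\infty$ by unit steps, stay infinite on an interval where $\Lambda$ is Lebesgue measure, and come down again by unit steps.

A **$d$-lookdown process** is the point process on $(0,H)\times\mathcal P$ made of the following independent parts:

* for each $(i,j)\in\mathcal P$, a Poisson process of intensity $\Lambda$ with mark $(i,j)$;
* for each $t\in A$, one point at time $t$ with a uniform mark in $\mathcal P_{N(t)+1}$.

For measurability, we code $d$ by the minima of $N$ and the $\Lambda$-masses of compact rational intervals.

### 1.4 Main results

For $\tau\in\mathbb T$, set $D(\tau)=(N,\Lambda)$. Here $N$ is the profile and
$$\Lambda=\lim_{n\to\infty}\frac1{c_n}\sum_{I\text{ non-root},\ j(I)\le n}\delta_{a(I)}\qquad\text{vaguely on }U,\tag{1}$$
whenever this limit exists.

**Theorem 1 (classification).**

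(a) For every demography $d=(N,\Lambda)$, there is a unique law $P_d$ on $\mathbb T$ under which the profile is $N$ and $\xi$ is a $d$-lookdown process. This law is neutral, and $D(\tau)=d$ holds $P_d$-almost surely.

(b) If $\tau$ is neutral, then $D(\tau)$ is almost surely a demography, and the conditional law of $\tau$ given $D(\tau)$ is $P_{D(\tau)}$.

Thus the laws $P_d$ are exactly the extremal neutral laws. Let $d^{\mathcal R}$ denote the image of $d$ under $t\mapsto H-t$. Let
$$N_\varepsilon(t)=\#\{I:a(I)<t<b(I)-\varepsilon\}$$
be the number of individuals at time $t$ with descendants beyond time $t+\varepsilon$.

**Theorem 2 (reversal).** For every demography $d$, the pair $d^{\mathcal R}$ is a demography, and
$$\mathcal R\text{ maps }P_d\text{ to }P_{d^{\mathcal R}}.$$
If $\tau$ is neutral, then so is $\mathcal R\tau$, and the following are equivalent:

1. $\mathcal R\tau$ has the law of $\tau$.
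2. $D(\tau)^{\mathcal R}$ has the law of $D(\tau)$.
3. For every $\varepsilon>0$, the process $N_\varepsilon(H-\varepsilon-\cdot)$ has the law of $N_\varepsilon$.

Swaps and reversal preserve $H$. By conditioning on $\{H>h\}$, both theorems therefore extend to measures that are finite on each set $\{H>h\}$, $h>0$, such as excursion measures.

Section 7 recovers the Brownian tree theorem of [AD] as a special case and gives further examples. It also shows that neutrality cannot be dropped, and that restricting to $\mathbb T$ excludes no invariant law.

## 2. Deterministic facts

Given $N$ and $\xi$, consider the following version of the lookdown rule of [DK].

> **(L)** The root line has level $1$ on $(0,H)$. A point $(a,i,j)$ starts a line whose level $L$ equals $j$ just after $a$. The function $L$ is left-continuous and increases by one just after each later point $(t,i',j')$ with $j'\le L(t)$. The line dies at
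> $$b=\inf\{t>a:\ L(t)=\infty\text{ or }L(t)>N(t)\}.$$
> Its parent is the line of level $i$ at time $a$.

**Lemma 3.** Let $\tau\in\mathbb T$.

(a) Rule (L), applied to the profile and birth process of $\tau$, returns the bars of $\tau$, their levels and their parents. In particular, $(N,\xi)$ determines $\tau$.

(b) If $(a,b)$ is a non-root bar and $s<b$, then $(a,s)$ contains only finitely many births of level $2$. Hence these births are locally finite on $U$.

(c) Let $t\in[0,H]$ and $n=N(t)<\infty$. Suppose that births of level at most $n+2$ do not accumulate at $t$ from a given side. Then some open interval adjacent to $t$ on that side contains no birth and no death. On this interval, $N\equiv n+1$ if a bar is born at $t$ (right side) or dies at $t$ (left side). Otherwise $N\equiv n$ there.

*Proof.* (a) For $I=(a,b)$ and $a<t\le b$, put
$$L(t)=\#\{J:a(J)<t,\ b(J)\ge b\}.$$
This function is left-continuous. For $t<b$ it is the level of $I$, so it is finite and at most $N(t)$. A bar $J$ born at $t\in(a,b)$ outlives $I$ exactly when $j(J)\le L(t)$. Finally, $L(b)=N(b)+1$. These facts are rule (L).

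(b) A bar born at level $2$ in $(a,s)$ is not contained in $(a,b)$. It is therefore longer than $b-s$, and (B) applies.

(c) Take an adjacent open interval $W$ with no birth of level at most $n+2$. Levels do not decrease in time. So a bar of level at most $n+2$ at a time $s\in W$ is born no later than $\inf W$.

On the right side, such a bar satisfies $a\le t<b$. On the left side, only finitely many such bars occur for $s$ in the right half of $W$, by (B). For $s$ close to $t$ they therefore satisfy $a<t\le b$.

In either case there are at most $n+1$ such bars. Hence $N\le n+1$ near $t$ on that side. Any birth there would have level at most $n+2$, so there is none. Only finitely many bars then meet a small adjacent interval, and the claim follows. ∎

Call a tree *finite* if it has finitely many bars.

**Lemma 4.** Let $N$ be the profile of a finite tree, and let $\mathbb T_N$ be the set of finite trees with this profile. The marks give a bijection
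$$\mathbb T_N\longrightarrow\prod_{t\in A}\mathcal P_{N(t)+1}.$$
The swaps at rational times generate a group that acts transitively on $\mathbb T_N$.

*Proof.* The profile determines the birth times, at which $N(t+)=N(t)+1$, and the death times, at which $N(t-)=N(t)+1$.

List the living bars by level. A death removes the last entry. A birth with mark $(i,j)$ inserts a child of entry $i$ at position $j$. If a birth and a death coincide, perform the death first. Every choice of marks produces in this way exactly one tree with those marks. This proves the bijection.

Let $t\in A$, and choose a rational $s>t$ with no birth or death in $(t,s]$. Swaps at $s$ leave all later marks unchanged, and they can turn the mark at $t$ into any element of $\mathcal P_{N(t)+1}$. Treating the births from last to first, we can reach any list of marks. ∎

## 3. Reversal preserves neutrality

The *trimming* $r_\varepsilon\tau$ keeps the root and the points that have a descendant at distance at least $\varepsilon$. It replaces each bar $(a,b)$ by $(a,b-\varepsilon)$ and discards empty bars. It is a finite tree with profile $N_\varepsilon$, and $r_\varepsilon\tau\to\tau$ as $\varepsilon\to0$. If $H\le\varepsilon$, it is the one-point tree, which all our maps fix by convention.

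As observed in [AD], and as is clear from the bars,
$$r_\varepsilon\mathcal R=\mathcal Rr_\varepsilon.\tag{2}$$
Put $\mathcal G_\varepsilon=\sigma(N_\delta:0<\delta\le\varepsilon)$.

**Proposition 5.** If $\tau$ is neutral, then $r_\varepsilon\tau$ is uniform on $\mathbb T_{N_\varepsilon}$ given $\mathcal G_\varepsilon$. Conversely, if $r_\varepsilon\tau$ is uniform on $\mathbb T_{N_\varepsilon}$ given $N_\varepsilon$ for every $\varepsilon$, then $\tau$ is neutral.

*Proof.* Let $S=S_{t,\pi}$ permute $n$ subtrees. The event $E_\varepsilon=\{N_\varepsilon(t)\ge n\}$ says that these subtrees exist and are taller than $\varepsilon$. It is $S$-invariant. Let $S^\varepsilon$ equal $S$ on $E_\varepsilon$ and the identity elsewhere.

On $E_\varepsilon$, the swap commutes with $r_\delta$ for every $\delta\le\varepsilon$. Indeed, the ancestors of $x_1(t),\dots,x_n(t)$ survive trimming both before and after the swap, and every other point keeps its subtree. Therefore
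$$r_\varepsilon S^\varepsilon=Sr_\varepsilon,\qquad N_\delta\circ S^\varepsilon=N_\delta\quad(\delta\le\varepsilon).\tag{3}$$
Moreover, $S^\varepsilon\tau=S\tau$ for small $\varepsilon$. So $Sr_\varepsilon\tau\to S\tau$ for every $\tau$. This also shows that $S$ is Borel, since it is Borel on finite trees.

If $\tau$ is neutral, then $S^\varepsilon$ preserves its law. By (3), the conditional law of $r_\varepsilon\tau$ given $\mathcal G_\varepsilon$ is almost surely $S$-invariant. This holds simultaneously for the countably many swaps at rational times. By Lemma 4, the conditional law is uniform.

Conversely, a swap permutes each $\mathbb T_N$. Under the uniformity assumption, $Sr_\varepsilon\tau$ therefore has the law of $r_\varepsilon\tau$. Letting $\varepsilon\to0$ gives neutrality. ∎

**Corollary 6.** If $\tau$ is neutral, then so is $\mathcal R\tau$. Conditions 1 and 3 of Theorem 2 are equivalent.

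*Proof.* The map $\mathcal R$ is a bijection from $\mathbb T_N$ to $\mathbb T_{N(H-\cdot)}$. By (2), the tree $r_\varepsilon\mathcal R\tau$ is therefore uniform given its profile, which is $N_\varepsilon(H-\varepsilon-\cdot)$. Proposition 5 shows that $\mathcal R\tau$ is neutral.

Under condition 3, the trees $r_\varepsilon\mathcal R\tau$ and $r_\varepsilon\tau$ have the same law. Letting $\varepsilon\to0$ gives condition 1. The converse is immediate. ∎

## 4. Proof of Theorem 1(a)

Uniqueness follows from Lemma 3(a). For existence, let $\xi$ be a $d$-lookdown process. Almost surely:

* its points have distinct times and satisfy $j\le N(t)+1$;
* the points with $j\le n$ are locally finite on $U$, for every $n$;
* the points with $N(t)<\infty$ occur exactly at the times in $A$;
* points with mark $(1,2)$ accumulate, from inside the component, at every endpoint of the first kind.

The last property follows from the Borel–Cantelli lemma. Note also that $A\setminus U$ is the set of left endpoints of the second kind.

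Apply rule (L). Each non-root line lives inside one component $V=(u,w)$ of $U$.

**Step 1: the lines fill the levels up to $N$.**

By lower semicontinuity and the definition of $A$, each line lives for a positive time. Similarly, if $L(t)$ is finite and at most $N(t)$, the same holds just after $t$. Indeed, when $N(t)<\infty$, the level can jump only if $t\in A$, and then $N$ jumps too. So at the death time $b$, either $L(b)=\infty$ or $L(b)>N(b)$.

We claim that every $(t,\ell)$ with $t\in V$ and $2\le\ell\le N(t)$ lies on exactly one living line. Trace the level backward from $(t,\ell)$. At a point $(s,i,j)$, a level below $j$ is unchanged, a level above $j$ drops by one, and level $j$ is the newborn line. This defines a unique left-continuous path $L\ge2$.

We check that $L\le N$ along this path. Otherwise, let $s$ be the supremum of the times at which $L>N$. By lower semicontinuity of $N$ and left continuity of $L$, we have $L(s)>N(s)$. Hence $s<t$, and (D1) gives
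$$L(s+)\le N(s+)\le N(s)+1\le L(s)\le L(s+).$$
All these terms are equal. So $s\in A$, and there is a point at $s$ with $j\le L(s+)$. The backward path must then drop or end at $s$, which is a contradiction.

The path ends at a birth. If $u$ is of the first kind, this is because each point with mark $(1,2)$ lowers the level or ends the path. If $u$ is of the second kind, a path reaching $u$ has level $2$ and is born at $u$. This proves the claim.

**Step 2: higher lines die strictly earlier.**

Lines keep their order. Take two non-root lines with levels $L<L'$ and death times $b,b'$. Clearly $b'\le b$.

Suppose that $b'=b$ and $L(b)<\infty$. Then $N\ge L'\ge N(b)+2$ just before $b$. This contradicts (D1) if $b<w$, and it is impossible if $b=w$ is of the second kind. If $b=w$ is of the first kind, then $L(b)=\infty$. So $b'=b$ forces both levels to tend to infinity. We show that this has probability zero.

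It suffices to follow two given levels from a given rational time. By the strong Markov property of $\xi$, each point that pushes the upper line from a level $y$ has, given the past, a uniform mark in $\mathcal P_y$. At these successive points, the pair of levels is therefore an initial segment of the Markov chain
$$(x,y)\longrightarrow\begin{cases}(x+1,y+1)&\text{with probability }q=c_x/c_y,\\ (x,y+1)&\text{with probability }1-q.\end{cases}$$

For this chain, put
$$Y=\frac1{x-1}-\frac1{y-1}>0.$$
Its mean increment is $-q/(x(x-1))+1/(y(y-1))=0$. The relative increments $\eta_k=Y_{k+1}/Y_k-1>-1$ are thus martingale differences. Their conditional variances are
$$\frac{q(1-q)}{x^2(x-1)^2Y^2}=\frac{(1-q)(x-1)(y-1)}{xy\,(y-x)^2}\le\frac{1-q}{(y-x)^2}.$$
The gap $y-x$ increases by one with probability $1-q$ and is otherwise unchanged. Hence
$$\sum_k\mathbb E\,\eta_k^2\le\sum_{g\ge1}g^{-2}<\infty.$$
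So $\sum\eta_k$ and $\sum\eta_k^2$ converge almost surely, and $Y_k=Y_0\prod_{l<k}(1+\eta_l)$ has a positive limit. Since $Y\le1/(x-1)$, the lower level stays bounded, as required.

**Step 3: the lines form a tree in $\mathbb T$.**

Birth times are distinct. By Step 2, so are the death times of non-root lines.

No non-root line dies at $H$. Indeed, if $w=H$, then $w$ is of the first kind. Any line alive up to $w$ would then lie above a line born later at level $2$, contrary to Step 2.

By Steps 1 and 2, a line born at level $j$ is strictly contained in exactly the lines of levels $1,\dots,j-1$ at its birth. Those lines are ranked by decreasing death time.

It remains to prove the finiteness condition in (B). It suffices to show that only finitely many lines are alive throughout a given rational interval $[s,t]$. This is clear if $N$ is finite somewhere on $[s,t]$.

Otherwise, $A\cap[s,t]=\varnothing$ and $\Lambda([s,t])>0$. In the clock $\Lambda$, a line waits at level $k$ for an exponential time of rate $c_k$. By Markov's inequality, the line at level $n$ at time $s$ survives to $t$ with probability at most
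$$\frac{\sum_{k\ge n}1/c_k}{\Lambda([s,t])}=\frac2{(n-1)\Lambda([s,t])}.$$
This tends to zero, and higher lines die earlier. So (B) holds. The resulting tree has profile $N$ and birth process $\xi$.

**Step 4: neutrality.**

This is a version of the exchangeability argument of [DK]. Fix a swap $S_{t,\pi}$ of $n\le N(t)$ subtrees. It changes neither $N$, nor the birth times, nor the marks at times $\ge t$.

The mark of a birth at $s<t$ consists of the ranks of its two daughter subtrees among the components above height $s$, ordered by their tops. Let $m(s)$ be the number of these components that contain one of $x_1(t),\dots,x_n(t)$. They occupy the first $m(s)$ ranks both before and after the swap. The other components keep their ranks. So the swap acts on the mark, viewed as an unordered pair, through a permutation $\pi_s$ of $\{1,\dots,m(s)\}$.

Call a birth $(s,i,j)$ with $s<t$ a *merger* if $j\le m(s)$. There are $n-1$ mergers, and $m(s)$ equals $n$ minus the number of mergers in $(s,t)$. The permutation $\pi_s$ depends only on $\pi$ and on the marks of those mergers.

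Condition on $\xi$ from time $t$ onward, on the merger times, and on the coordinates $(s,j)$ of all other points before $t$. The swap preserves these data.

Before this conditioning, and given the times of all points with $j\le n$, their marks are independent and uniform. Specifying the merger times imposes a separate constraint on each mark. Under the conditioning, therefore:

* the merger marks are uniform in their sets $\mathcal P_{m(s)}$;
* the remaining coordinates $i$ are uniform in $\{1,\dots,j-1\}$;
* all these variables are independent.

The swap acts bijectively on the finite list of merger marks, as one sees by treating them from last to first. Given that list, it acts on each remaining $i$ by a permutation of $\{1,\dots,j-1\}$. Thus it preserves the law of $\xi$. By Lemma 3(a), it preserves the law of the tree.

**Step 5: formula (1).**

For $f\in C_c(U)$, let $X_n$ be the sum of $f(t)$ over the points with $j\le n$. Then
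$$\frac{\mathbb EX_n}{c_n}=\Lambda(f)+\sum_{t\in A\cap U}f(t)\min\Big(\frac1{c_n},\frac1{c_{N(t)+1}}\Big),\qquad \operatorname{Var}X_n\le c_n\Lambda^+(f^2).$$
By (D3) and dominated convergence, the sum tends to zero. Since $\sum1/c_n<\infty$, we get $X_n/c_n\to\Lambda(f)$ almost surely. A countable family of test functions gives (1). ∎

## 5. Proof of Theorem 1(b)

We use a reverse martingale argument, as in de Finetti's theorem. Let $\tau$ be neutral, and let $\varepsilon$ run through $1,\frac12,\frac13,\dots$ Put $\mathcal G=\bigcap_\varepsilon\mathcal G_\varepsilon$, and let $P^\omega$ be a regular conditional law of $\tau$ given $\mathcal G$.

Since $N_\varepsilon\uparrow N$, the profile $N$ is $\mathcal G$-measurable. For almost every $\omega$, it therefore equals $N(\omega)$ almost surely under $P^\omega$.

Let $\xi_\varepsilon$ be the birth process of $r_\varepsilon\tau$, and let $A_\varepsilon$ be its set of times. Trimming does not change the mark of a surviving bar, so $\xi_\varepsilon\uparrow\xi$. Put
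$$\Lambda_\varepsilon=\sum_{t\in A_\varepsilon}\frac{\delta_t}{c_{N_\varepsilon(t)+1}}.$$

Let $\mathcal C$ be the countable family of continuous, compactly supported $f\ge0$ on $(0,\infty)\times\mathcal P$ that are piecewise linear with rational nodes and values. For $f\in\mathcal C$, write
$$g_k(t)=\sum_{(i,j)\in\mathcal P_k}\big(1-e^{-f(t,i,j)}\big).$$
Proposition 5 and Lemma 4 give
$$\mathbb E\big[e^{-\xi_\varepsilon(f)}\mid\mathcal G_\varepsilon\big]=\Phi_\varepsilon(f):=\prod_{t\in A_\varepsilon}\Big(1-\frac{g_{N_\varepsilon(t)+1}(t)}{c_{N_\varepsilon(t)+1}}\Big).$$

For $\varepsilon\le\delta$ we have $e^{-\xi(f)}\le e^{-\xi_\varepsilon(f)}\le e^{-\xi_\delta(f)}$. Apply reverse martingale convergence to the two bounds, and then let $\delta\to0$. For almost every $\omega$ we obtain
$$\Phi_\varepsilon(f)\longrightarrow P^\omega\big[e^{-\xi(f)}\big]\qquad\text{for all }f\in\mathcal C.\tag{4}$$

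**Step 1: local finiteness.**

Fix such an $\omega$ and a compact set $K\subset U$. Choose $f\in\mathcal C$ supported in $U\times\{(1,2)\}$ with $f(\cdot,1,2)\ge1$ on $K$. By Lemma 3(b), the limit in (4) is positive. On the other hand,
$$\Phi_\varepsilon(f)\le\exp\big(-(1-e^{-1})\Lambda_\varepsilon(K)\big).$$
Hence $\sup_\varepsilon\Lambda_\varepsilon(K)<\infty$.

For any $f\in\mathcal C$ supported in $U\times\mathcal P$ and any rational $\lambda>0$, it follows that
$$\Phi_\varepsilon(\lambda f)\ge1-\lambda\sum_{(i,j)}\Lambda_\varepsilon\big(f(\cdot,i,j)\big)\ge1-C\lambda,$$
with $C$ independent of $\varepsilon$ and $\lambda$. Let $\varepsilon\to0$ and then $\lambda\to0$. This shows that $\xi(f)<\infty$, $P^\omega$-almost surely.

So $\xi$ is almost surely locally finite on $U\times\mathcal P$. We may assume that this holds for $\tau(\omega)$ itself.

**Step 2: births in a small population.**

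Lemma 3(c) now gives (D1). It also shows that $A\cap U$ is the set of birth times $t\in U$ with $N(t)<\infty$.

Fix a compact set $K\subset U$ and an integer $M$. We claim that
$$F_M=\{t\in A\cap K:N(t)<M\}$$
is finite, and that for small $\varepsilon$
$$\{t\in A_\varepsilon\cap K:N_\varepsilon(t)<M\}=F_M,\qquad N_\varepsilon=N\text{ on }F_M.\tag{5}$$

Let $t\in K$. If $N(t)<\infty$, Lemma 3(c) gives a neighbourhood of $t$ that meets finitely many bars and contains no birth except possibly at $t$. If $N(t)=\infty$, choose $M$ bars alive at $t$. They show that $N_\varepsilon\ge M$ on a fixed neighbourhood of $t$ for small $\varepsilon$. The claim holds locally in both cases, and so on $K$ by compactness.

**Step 3: the Poisson limit.**

Let $\Lambda^+$ be a vague subsequential limit of $\Lambda_\varepsilon$ on $U$. By (5),
$$\Lambda:=\Lambda^+-\sum_{t\in A\cap U}\frac{\delta_t}{c_{N(t)+1}}$$
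is a nonnegative measure. By the local description in Step 2, it vanishes near each point where $N$ is finite. Condition (D3) holds by Step 1.

Let $f\in\mathcal C$ be supported in $K\times\mathcal P_n$, and let $M\ge n$. By (5), the factors of $\Phi_\varepsilon(f)$ indexed by $F_M$ are eventually constant. Each other factor has the form $1-x$ with $0\le x\le c_n/c_M$. The sum of these numbers $x$ is
$$\Lambda_\varepsilon(g_n)-\sum_{t\in F_M}\frac{g_n(t)}{c_{N(t)+1}}.$$
Use $\log(1-x)=-x+O(x^2)$. Let $\varepsilon\to0$ along the subsequence, and then let $M\to\infty$. From (4),
$$P^\omega\big[e^{-\xi(f)}\big]=e^{-\Lambda(g_n)}\prod_{t\in A\cap U}\Big(1-\frac{g_{N(t)+1}(t)}{c_{N(t)+1}}\Big).$$

This is the Laplace functional of the $(N,\Lambda)$-lookdown process restricted to $U$. In particular, $\Lambda^+$ is the mean measure under $P^\omega$ of the level-$2$ births in $U$. It therefore does not depend on the subsequence, and
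$$\Lambda_\varepsilon\longrightarrow\Lambda^+\quad\text{vaguely on }U.\tag{6}$$

**Step 4: the remaining conditions.**

An atom of $\Lambda$ would give simultaneous births. If $N\equiv\infty$ on an open interval of $\Lambda$-measure zero, there would be no births in that interval. The infinitely many bars alive at its midpoint would then contradict (B). This proves (D2).

Suppose that $\Lambda^+$ is finite in a component $V$ near an endpoint $e$. Then, $P^\omega$-almost surely, births of level at most $3$ do not accumulate at $e$ from $V$. We have $N(e)\le1$ and $N\ge2$ on $V$. So Lemma 3(c) forces $N(e)=1$ and $N\equiv2$ in $V$ near $e$. This proves (D4). It also shows that a bar is born at each left endpoint of the second kind.

Conversely, a non-root birth outside $U$ has mark $(1,2)$ and occurs at the left endpoint of a component. By Lemma 3(b), level-$2$ births do not accumulate there from the right. Almost surely, the endpoint is therefore not of the first kind. So the non-root births outside $U$ occur exactly at the times in $A\setminus U$.

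Thus $d=(N,\Lambda)$ is a demography and $P^\omega=P_d$. By part (a), $D(\tau)=d$ almost surely under $P^\omega$. Hence $D(\tau)$ is $\mathcal G$-measurable up to null sets, and the conditional law of $\tau$ given $D(\tau)$ is $P_{D(\tau)}$. ∎

## 6. Proof of Theorem 2

Let $\tau$ have law $P_d$. The profile of $\mathcal R\tau$ is $N(H-\cdot)$. The number $j(I)$ of bars containing $I$ is unchanged by reversal. To compute $D(\mathcal R\tau)$, it is therefore enough to show that (1) remains true with death times in place of birth times.

Let $f\in C_c(U)$. Take $\delta$ so small that the closed $\delta$-neighbourhood $K_\delta$ of its support lies in $U$. Only finitely many bars are longer than $\delta$. A shorter bar $(a,b)$ satisfies
$$|f(a)-f(b)|\le\operatorname{osc}_\delta(f)\,\mathbf 1_{K_\delta}(a),$$
where $\operatorname{osc}_\delta(f)$ is the modulus of continuity. By (1),
$$\limsup_{n\to\infty}\frac1{c_n}\sum_{j(I)\le n}|f(a(I))-f(b(I))|\le\operatorname{osc}_\delta(f)\,\Lambda(K_\delta).$$
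The right side tends to zero with $\delta$. So $D(\mathcal R\tau)=d^{\mathcal R}$ almost surely.

By Corollary 6, $\mathcal R\tau$ is neutral. Theorem 1(b) now shows that $d^{\mathcal R}$ is a demography and that $\mathcal R\tau$ has law $P_{d^{\mathcal R}}$.

For a general neutral tree, conditioning gives $D(\mathcal R\tau)=D(\tau)^{\mathcal R}$ almost surely. By Theorem 1, two neutral trees have the same law exactly when their demographies do. So conditions 1 and 2 are equivalent. Corollary 6 gives the remaining assertions. ∎

## 7. Consequences and sharpness

### 7.1 Density-dependent birth–death trees

Start with one individual. In a population of size $n$, let a uniformly chosen individual split at total rate $\lambda_n$, and let a uniformly chosen individual die at total rate $\mu_n$. Condition on extinction after finitely many events, assuming that this has positive probability.

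**Corollary 7.** For all such rates, the genealogical tree is invariant under $\mathcal R$.

*Proof.* The tree is neutral, because the futures of the living individuals are exchangeable given the past. The density of a population path is the product of its jump rates times
$$\exp\Big(-\int_0^H(\lambda_{N(t)}+\mu_{N(t)})\,dt\Big).$$
For each $n\ge1$, the path has equally many jumps $n\to n+1$ and $n+1\to n$. Reflection therefore preserves the density. Since $\Lambda=0$, condition 2 holds. ∎

### 7.2 The Brownian tree, for each local time profile

Let $\mathbf N$ be the excursion measure of the Brownian tree with branching mechanism $\beta\lambda^2+2\beta\theta\lambda$, where $\beta>0$ and $\theta\ge0$. It is carried by $\mathbb T$ [AD]. Let $Z_t$ be the total local time at height $t$, which is continuous and positive on $(0,H)$. Put $v_\varepsilon=\mathbf N(H>\varepsilon)\sim1/(\beta\varepsilon)$. We use three classical facts.

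* Given the tree below height $t$, the subtrees above $t$ form a Poisson measure of intensity $\ell^t(dx)\,\mathbf N(d\tau)$, where $\ell^t$ is the local time measure [DLG, Theorem 4.2].
* Given $H>\varepsilon$, the tree $r_\varepsilon\tau$ is a binary birth–death tree. Its individual birth rate is $\beta v_\varepsilon$ and its individual death rate is $\beta v_\varepsilon+2\beta\theta$ [NP, DW].
* Almost everywhere, $N_\varepsilon/v_\varepsilon\to Z$ uniformly. This is the uniform upcrossing theorem [CLPT], with Girsanov's theorem when $\theta>0$.

By the first fact, the roots of the ranked subtrees are i.i.d. given the subtrees and the lower tree. So $\mathbf N$ is neutral. The second fact and Corollary 7 give condition 3 of Theorem 2. This recovers the main theorem of [AD].

The demography is $N=\infty$ on $(0,H)$ and $\Lambda(dt)=2\beta\,dt/Z_t$. This clock is well known [A, BB, DK]. For completeness, we derive it from (6).

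Fix $f\in C_c((0,\infty))$ and $\eta>0$, and put $F_\varepsilon=f\,\mathbf 1_{\{N_\varepsilon\ge\eta v_\varepsilon\}}$. Births in $r_\varepsilon\tau$ occur at rate $\beta v_\varepsilon N_\varepsilon$. The isometry for compensated jump sums gives
$$\mathbf N\Big[\Big(\Lambda_\varepsilon(F_\varepsilon)-\int F_\varepsilon(t)\frac{2\beta v_\varepsilon}{N_\varepsilon(t)+1}\,dt\Big)^2\Big]\le\frac{4\beta}{\eta^3v_\varepsilon^2}\int f(t)^2v_t\,dt.$$
This is summable along $\varepsilon=1/m$. Use countably many $f$ and $\eta$, together with the uniform convergence of $N_\varepsilon/v_\varepsilon$. We get $\Lambda_\varepsilon\to2\beta\,dt/Z_t$ vaguely on $(0,H)$, as claimed.

Now let $z:(0,h)\to(0,\infty)$ be measurable, with $1/z$ locally integrable but not integrable at either end. Let $P^z$ be the law with $N=\infty$ on $(0,h)$ and $\Lambda(dt)=2\beta\,dt/z(t)$. By Theorem 1, $z\mapsto P^z$ is a version of the law of the Brownian tree given $Z=z$. Theorem 2 gives:

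**Corollary 8.** For every such $z$, the reversal maps $P^z$ to $P^{z(h-\cdot)}$.

### 7.3 Arbitrary population size processes

Let $Z$ be a random continuous excursion, positive on $(0,H)$ with $H<\infty$. Let $\gamma:(0,\infty)\to(0,\infty)$ be continuous, and suppose that $\int\gamma(Z_t)\,dt$ diverges at both ends. Consider the genealogy in which pairs of lineages merge at rate $\gamma(Z_t)$. It is the neutral tree with $N=\infty$ on $(0,H)$ and $\Lambda(dt)=\gamma(Z_t)\,dt$. Theorem 2 gives:

**Corollary 9.** If $Z_{H-\cdot}$ has the law of $Z$, then this genealogy is invariant under $\mathcal R$. If $\gamma$ is injective, the converse holds.

Finite excursions of regular one-dimensional diffusions are reversible, by Williams' decomposition at the maximum [PY, §3]. Subject to the divergence condition, the corollary therefore allows arbitrary drift and variance. The theorem of [AD] is the case of Feller's diffusion with $\gamma(z)=2\beta/z$.

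### 7.4 The Fleming–Viot genealogy

Let $\Lambda$ be an atomless Radon measure on $\mathbb R$, with full support and infinite mass on both half-lines. Build the infinite lookdown graph from independent Poisson processes of intensity $\Lambda$, one for each pair $i<j$. Lebesgue measure gives the complete genealogy of the stationary Fleming–Viot population, including all extinct lines. Reversal sends a line $(a,b)$ to $(-b,-a)$ and keeps its parent, as for the forests in [AD].

When a line dies, rank it by age together with the older lines that survive it, oldest first. Mark its death by $(i,j)$, where $j$ is its own rank and $i$ is the rank of its parent.

**Corollary 10.** The reversed genealogy is the lookdown genealogy of the reflected measure. In particular, the Fleming–Viot genealogy is invariant under reversal. For any $\Lambda$ as above, the death times with marks $(i,j)$, $i<j$, form independent Poisson processes of intensity $\Lambda$.

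*Proof.* Transport time to $(0,1)$ using an increasing homeomorphism $\varphi:(0,1)\to\mathbb R$ with $\varphi(1-t)=-\varphi(t)$. Then apply Theorem 2. The marked deaths are exactly the reflected marked births of the reversed tree. ∎

The rank $j$ at death equals the level at birth, since both count the lines containing the given line. Taking Lebesgue measure and summing over $i$ therefore recovers [DKW, Proposition 1].

### 7.5 Sharpness

**Neutrality cannot be dropped.** Take the bars $(0,7)$, $(1,5)$, $(2,6)$ and $(3,4)$, with $(3,4)$ attached to $(1,5)$. The set of bars is symmetric, so conditions 2 and 3 hold. But reversal attaches $(3,4)$ to $(2,6)$, which gives a different tree.

**No invariant law is lost by working in $\mathbb T$.** The recipe for $\mathcal R$ makes sense for any compact rooted real tree whose local maxima have distinct heights, whatever its degrees. If such a tree is not a point and is not in $\mathbb T$, two of its bars have the same birth time. Its reversal then has two local maxima at the same height. So every invariant law on these nontrivial trees is carried by $\mathbb T$.

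In particular, a Lévy tree whose branching mechanism has a jump part cannot be invariant, since it has branch points of infinite degree [DLG, Theorem 4.6].
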